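\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{The $p$-Euler equations in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-Euler equations of Li and Liu are the geodesic equations of the
$L^p$ metric on volume-preserving diffeomorphisms. For $1<p<2$, we prove
that they are locally well-posed in every smooth bounded domain of
$\R^n$, $n\ge3$, for data with H\"older continuous vorticity and with
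no condition on the set of stagnation points. We also obtain a
scale-invariant Beale--Kato--Majda criterion. Both results follow from
a Schauder estimate for a singular nonlinear div--curl system, which
fails for $p>2$. Smoothness of the initial velocity does not suffice:
in three dimensions, a velocity with a nondegenerate interior zero
launches no $C^1$ solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the $p$-Euler equations
\begin{equation}\label{pE}
 \partial_t m+\dv(v\otimes m)+\nabla\pi=0,\qquad
 m=|v|^{p-2}v,\qquad \dv v=0
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, $n\ge3$, with
\begin{equation}\label{bc}
 v\cdot\nu=0\quad\text{on }\partial\Omega,\qquad v|_{t=0}=v_0 .
\end{equation}
Here $v$ is the velocity, $m$ is the momentum, $\nu$ is the outer
normal, and $\dv(v\otimes m)_j=\partial_i(v_im_j)$. The vorticity is
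$\omega=dm$, which for $n=3$ is the curl of $m$. For $1<p<2$ we
construct a unique local solution with $v\in C^{1,\alpha}$ whenever
$\omega_0\in C^\alpha$ and $\alpha>0$ is small. The solution persists
as long as $\|v\|_{L^\infty}^{2-p}\|\omega\|_{L^\infty}$ is integrable
in time.

The system was introduced by Li and Liu~\cite{LL}. It results from
Arnold's least action principle~\cite{A} when the kinetic energy is
replaced by $\int|v|^p/p$, the Lagrangian of the Wasserstein-$p$
distance. The vorticity is carried by the flow, as in the classical
case $p=2$, but the velocity has to be recovered from the nonlinear
system
\begin{equation}\label{dc}
 \dv v=0,\qquad d(|v|^{p-2}v)=\omega,\qquad
 v\cdot\nu|_{\partial\Omega}=0 .
\end{equation}
This system is singular at the zeros of $v$. Such points cannot in
general be avoided: in a three-dimensional ball, every continuous field
tangent to the boundary has one.

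For $p=2$, local existence in H\"older spaces goes back to Lichtenstein
and Gunther. The continuation criterion is due to Beale, Kato, and
Majda~\cite{BKM}; see \cite{F,SY} for bounded domains. For $p\ne2$, Li
and Liu derived the vorticity equation and the conservation laws for
smooth solutions, and weak solutions of a viscous version were
constructed in \cite{LL,FLLX}. We know of no earlier existence or
uniqueness theorem for \eqref{pE} with $p\neq2$ in dimension three or
higher. As for the elliptic problem, nonlinear Hodge theory
\cite{U,H,Si} gives H\"older continuity of $v$, which is too weak to
define a flow. Higher estimates for the flux of the $p$-Laplacian in
the plane are found in \cite{BDW,MSTU}.

Our proof uses one deep recent result, the $C^{q'}$ estimate for the
scalar equation $\Delta_qu=f\in L^\infty$ with $q>2$. It was proved in
the plane by Ara\'ujo, Teixeira, and Urbano~\cite{ATU1}, for $q$ near
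$2$ by S.-C.~Lee and T.~Lee~\cite{LeL}, and in general in a 2026
preprint of Lee and Oh~\cite{LO}; see also \cite{X1} for dimensions
three and four. We state it as Theorem~A and do not reprove it. It
enters only through Lemma~\ref{Ldecay}.

Section~\ref{s2} contains the definitions and the four main theorems.

In Section~\ref{s3} we prove the a~priori estimates for \eqref{dc}.
Near a stagnation point, $m$ is close to the gradient of a $q$-harmonic
function $h$, where $q=p/(p-1)$. We need the flux
$|\nabla h|^{q-2}\nabla h$ to vanish faster than linearly, while
Theorem~A applied to $h$ gives exactly linear decay. We obtain the gain
by applying Theorem~A to a logarithmic dilation of $h$. This is a
converse of the reduction in~\cite{ATU2}. We then separate the scales
at which the system is degenerate from those at which it is uniformly
elliptic, as is done for scalar equations in \cite{ATU1,BDW}. At the
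latter scales we use linear Schauder and BMO estimates. A BMO estimate
for a div--curl system with variable coefficients is also the basis of
the continuation criterion of Ingimarson, Kukavica, and
Tuffaha~\cite{IKT}, where the coefficients are prescribed and uniformly
elliptic.

In Section~\ref{s4} we construct the solution as a fixed point of a
nonlinear Weber formula; see~\cite{Co} for this scheme when $p=2$. The
formula accounts for circulations automatically, so $\Omega$ may have
any topology. Uniqueness follows from Yudovich's argument~\cite{Y},
applied to the Leray projection of the momentum.

Section~\ref{s5} contains the continuation criterion. In
Section~\ref{s6} we show that the hypothesis on $\omega_0$ cannot be
replaced by smoothness of $v_0$. That section is elementary and does
not use Theorem~A.

\section{Preliminaries and main results}\label{s2}

Unless stated otherwise, $1<p<2$ and
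\[
 q=\frac p{p-1}>2,\qquad \beta=p-1=\frac1{q-1},\qquad
 A(\xi)=|\xi|^{q-2}\xi,\qquad \Delta_qu=\dv A(\nabla u).
\]
Thus $v=A(m)$. We identify vector fields with $1$-forms and write
\[
 (dm)_{ij}=\partial_im_j-\partial_jm_i,\qquad
 (\iota_v\omega)_j=v_i\omega_{ij},\qquad
 (\nabla v)_{ij}=\partial_jv_i .
\]
The Leray projection in $L^2(\Omega)$ is denoted by $\PP$. Implicit
constants depend on $p$, $\Omega$, and the H\"older exponent, unless
other dependence is indicated.

A field $v\in C(\overline\Omega)$ is \emph{admissible} if $\dv v=0$,
$v\cdot\nu=0$, and $\omega=dm\in L^\infty(\Omega)$, with derivatives
taken in the sense of distributions. A \emph{solution} on $[0,T]$ is a
field $v\in C([0,T]\times\overline\Omega)$ such that every $v(t)$ is
admissible, $\sup_t\|\omega(t)\|_{L^\infty}<\infty$, and \eqref{pE}
holds in distributions for some distribution $\pi$. It is a
\emph{$C^\alpha$ solution} if
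$\sup_t\|\omega(t)\|_{C^\alpha(\overline\Omega)}<\infty$.

We begin with the a~priori estimates.

\begin{theorem}\label{T1}
There is $\alpha_0=\alpha_0(p,n)\in(0,1)$ with the following property.
Let $v$ be admissible and let $U=\|v\|_{L^\infty}$. Then
\begin{align}
 \|m\|_{L^\infty}
 &\les \ell^{-n/q}\|m\|_{L^q}+\ell\|\omega\|_{L^\infty},
 &&0<\ell\le1,\label{e0}\\
 \|\nabla v\|_{L^s}
 &\les s\,\bigl(U+U^{2-p}\|\omega\|_{L^\infty}\bigr),
 &&2\le s<\infty.\label{e1}
\end{align}
If $\omega\in C^\alpha(\overline\Omega)$ with $0<\alpha\le\alpha_0$,
then
\begin{equation}\label{e2}
 \|v\|_{C^{1,\alpha}}\les U+U^{2-p}\|\omega\|_{C^\alpha},
\end{equation}
and $\nabla v$ vanishes at every zero of $v$.
\end{theorem}

Next comes well-posedness. From now on we fix $\alpha\in(0,\alpha_0]$.

\begin{theorem}\label{T2}
Let $v_0\not\equiv0$ be admissible, with
$\omega_0\in C^\alpha(\overline\Omega)$. Then \eqref{pE}--\eqref{bc}
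has a $C^\alpha$ solution on $[0,T]$, where
\[
 T=c\,\bigl(\|m_0\|_{L^\infty}+\|\omega_0\|_{C^\alpha}\bigr)^{1-q},
\]
and $v\in L^\infty(0,T;C^{1,\alpha}(\overline\Omega))$.

Every solution conserves $\int_\Omega|v|^p$, and two solutions with the
same initial value coincide. If $v_1$ is a $C^\alpha$ solution and
$v_2$ is any solution on the same interval, then
\begin{equation}\label{stab}
 \|v_1(t)-v_2(t)\|_{L^2}\le C\,\|m_1(0)-m_2(0)\|_{L^2},
\end{equation}
where $C$ depends on the length of the interval and on bounds for
$\|v_i\|_{L^\infty}$, $\|\omega_1\|_{C^\alpha}$, and
$\|\omega_2\|_{L^\infty}$.
\end{theorem}

There are many such data. By Section~\ref{s41}, every $1$-form
$w\in C^{1,\alpha}(\overline\Omega)$ differs by a gradient from the
momentum of exactly one of them.

The third result is the continuation criterion. Its first condition is
invariant under both scalings of \eqref{pE}, and for $p=2$ it is the
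condition of~\cite{BKM}.

\begin{theorem}\label{T3}
If the maximal time of existence $T_*$ of a $C^\alpha$ solution is
finite, then
\[
 \int_0^{T_*}\|v\|_{L^\infty}^{2-p}\,\|\omega\|_{L^\infty}\,dt=\infty,
 \qquad\text{and hence}\qquad
 \int_0^{T_*}\|\omega\|_{L^\infty}^{1+\frac{n(q-2)}{n+q}}\,dt=\infty .
\]
\end{theorem}

The last result shows that the problem is not solvable for general
smooth velocities.

\begin{theorem}\label{T4}
Let $v_0$ be $C^1$ and divergence-free near $x_0\in\Omega$, with
$v_0(x_0)=0$. Assume that $\nabla v_0(x_0)$ is invertible and not
skew-symmetric. Then there are no $T>0$ and ball $B\ni x_0$ for which
\eqref{pE} has a distributional solution
$v\in C([0,T];C^1(\overline B))$ with $v(0)=v_0$.
\end{theorem}

When $n$ is odd, no invertible matrix is skew-symmetric, so every
nondegenerate interior zero is excluded.

\begin{remark}
The restriction on $p$ in Theorems~\ref{T1} and~\ref{T2} is necessary.
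In the unit ball, $m=(-x_2,x_1,0,\dots,0)$ is the momentum of a steady
solution with constant vorticity, and $|v|=|m|^{1/(p-1)}$. For $p>2$
this velocity is not Lipschitz. For $p<2$ the example shows that
$\alpha_0\le q-2$.
\end{remark}

We now list the results that we quote.

\begin{theoremA}[{\cite{LO}}]
Let $q>2$. If $u\in W^{1,q}(B_1)\cap L^\infty(B_1)$ solves
$\Delta_qu=f\in L^\infty(B_1)$ weakly, then
\[
 [\nabla u]_{C^{1/(q-1)}(B_{1/2})}\le C(n,q)
 \bigl(\|u\|_{L^\infty(B_1)}+\|f\|_{L^\infty(B_1)}^{1/(q-1)}\bigr).
\]
\end{theoremA}

Besides linear Schauder theory~\cite{GT}, we use three classical facts.
Our BMO norms include the $L^2$ norm.

\begin{itemize}
\item[(F1)] (\cite{U,D}) There is $\sigma_0=\sigma_0(n,q)>0$ such that,
if $\Delta_qh=0$ in $B_r$ and $\rho\le r/2$, then
\[
 \sup_{B_{r/2}}|\nabla h|+(r/\rho)^{\sigma_0}\osc_{B_\rho}\nabla h
 \les\Bigl(r^{-n}\int_{B_r}|\nabla h|^q\Bigr)^{1/q}.
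\]
\item[(F2)] (\cite{CM}) On a bounded domain that is star-shaped with
respect to a ball, the regularized Poincar\'e operator gives a solution
$k$ of $dk=\omega$ for every closed $2$-form $\omega$. The operator is
pseudodifferential of order $-1$. In particular,
\[
 \|k\|_{L^\infty}+\|\nabla k\|_{\rm BMO}\les\|\omega\|_{L^\infty},
 \qquad \|k\|_{C^{1,\alpha}}\les\|\omega\|_{C^\alpha}.
\]
\item[(F3)] (\cite{Ca}, \cite[Chapter~3]{T}) If $b$ is a uniformly
elliptic H\"older continuous matrix and $z\in W^{1,2}(B_1)$ solves
$\dv(b\nabla z)=\dv G$, then
\[
 \|\nabla z\|_{{\rm BMO}(B_{1/2})}\le
 C\bigl(\|\nabla z\|_{L^2(B_1)}+\|G\|_{{\rm BMO}(B_1)}\bigr),
\]
where $C$ depends on the ellipticity and the H\"older norm of $b$.
\end{itemize}

\section{Proof of the a priori estimates}\label{s3}

\subsection{Estimates for $q$-harmonic functions}

\begin{lemma}\label{Ldecay}
There is $c=c(n,q)>0$ such that, if $\Delta_qh=0$ and
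$|\nabla h|\le1$ in $B_1$, and $\nabla h(0)=0$, then
\begin{equation}\label{loggain}
 |\nabla h(y)|\les\Bigl(\frac{|y|}{\log(1/|y|)}\Bigr)^\beta,
 \qquad 0<|y|\le c .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h(0)=0$. We first show that $V=A(\nabla h)$ is
Lipschitz in $B_{1/4}$. Theorem~A gives
$[\nabla h]_{C^\beta(B_{1/2})}\les1$. Let $x\in B_{1/4}$ and
$\lambda=|\nabla h(x)|>0$. Then
$|\nabla h-\nabla h(x)|\le\lambda/2$ on $B(x,c\lambda^{q-1})$. After
rescaling this ball, the equation is smooth and uniformly elliptic.
Hence $|D^2h(x)|\les\lambda^{2-q}$ and $|\nabla V(x)|\les1$. Since $V$
is continuous and this bound holds off its zero set, we obtain
\begin{equation}\label{VLip}
 \|\nabla V\|_{L^\infty(B_{1/4})}\les1,\qquad
 |V(y)|\les|y|\quad\text{in }B_{1/4}.
\end{equation}

For $r=|x|\in(0,r_0)$, set
\[
 \mu=\Bigl(\log\frac1r\Bigr)^{1/q},\qquad \tau=\frac1{q\mu^q},\qquad
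 \Phi(x)=\mu x,\qquad u=h\circ\Phi .
\]
Then $D\Phi=\mu S$, where $S=I-\tau\,x\otimes x/r^2$. We fix $r_0$ so
small that $\mu\ge1$, $\tau\le1/2$, and $|\Phi|<1/4$. Thus $\Phi$ is a
diffeomorphism between punctured balls.

Write
\[
 A\bigl(SA^{-1}(\xi)\bigr)=\xi+R(S,\xi).
\]
The function $R$ is positively homogeneous of degree one in $\xi$, it
is smooth for $\xi\ne0$, and $R(I,\xi)=0$. It is therefore Lipschitz in
$\xi$ with constant $O(|S-I|)$, and Lipschitz in $S$ with constant
$O(|\xi|)$. We have
\begin{equation}\label{fluxu}
 A(\nabla u)=\mu^{q-1}\bigl(V\circ\Phi+R(S,V\circ\Phi)\bigr).
\end{equation}
By \eqref{VLip} and direct differentiation,
\[
 |V\circ\Phi|\les\mu r,\qquad |\nabla(V\circ\Phi)|\les\mu,\qquad
 |\nabla S|\les\frac\tau r,\qquad
 |\nabla\mu^{q-1}|\les\frac{\mu^{q-1}\tau}r .
\]
In particular, $|\nabla[R(S,V\circ\Phi)]|\les\mu\tau$. Moreover, since
$\dv V=0$,
\[
 \dv(V\circ\Phi)=\mu\tr\bigl((\nabla V\circ\Phi)(S-I)\bigr)=O(\mu\tau).
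\]
Taking the divergence of \eqref{fluxu}, we find
$|\Delta_qu|\les\mu^q\tau\les1$ in $B_{r_0}\setminus\{0\}$. Also
$|\nabla u|\les\mu(\mu r)^\beta\to0$ as $r\to0$. Hence $u$ is $C^1$ in
$B_{r_0}$, with $\nabla u(0)=0$, and the bound on $\Delta_qu$ holds
weakly across the origin.

Theorem~A, applied to $u$, now gives $|\nabla u(x)|\les|x|^\beta$ in
$B_{r_0/2}$. With $y=\Phi(x)$, this reads
\[
 |\nabla h(y)|\les\mu^{-1}|x|^\beta=\mu^{-p}|y|^\beta .
\]
Since $|y|\ge|x|$ and $p/q=\beta$, we have
$\mu^p\ge(\log(1/|y|))^\beta$. This proves \eqref{loggain}.
\end{proof}

\subsection{Momentum estimates}

To treat interior and boundary points together, we allow a Lipschitz
metric $g$ on $B_1$, with
\begin{equation}\label{metric}
 \tfrac12I\le g\le2I,\qquad |\nabla g|\le1 .
\end{equation}
We consider $m\in L^q(B_1)$ such that
\begin{equation}\label{loc}
 \dv A_g(x,m)=0,\qquad dm=\omega\in L^\infty(B_1),
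\end{equation}
where
$A_g(x,\xi)=\sqrt{\det g}\,(\xi\cdot g^{-1}\xi)^{(q-2)/2}g^{-1}\xi$.
If $m$ is a solution and $r\le1$, then so is
$\lambda^{-1}m(y+r\,\cdot)$, with metric $g(y+r\,\cdot)$ and vorticity
$r\lambda^{-1}\omega(y+r\,\cdot)$.

The boundary value problem reduces to \eqref{loc} by reflection.
Indeed, suppose that
\begin{equation}\label{weakdc}
 m\in L^q(\Omega),\qquad dm\in L^\infty(\Omega),\qquad
 \int_\Omega A(m)\cdot\nabla\varphi=0
 \quad\text{for all }\varphi\in W^{1,q}(\Omega).
\end{equation}
In boundary normal coordinates $(x',x_n)$, the Euclidean metric has the
form $g'(x)+dx_n^2$, and we may arrange that it equals $I$ at the
center of the chart. Pull $m$ back as a $1$-form. Extend $g'$ and
$m_1,\dots,m_{n-1}$ evenly in $x_n$, and extend $m_n$ oddly. The last
condition in \eqref{weakdc} then gives $\dv A_g(x,m)=0$ across
$\{x_n=0\}$. Furthermore, $dm$ has no singular part on this hyperplane.
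This is clear for the tangential components. In
$\int(m_n\partial_i\varphi-m_i\partial_n\varphi)$, only the odd part of
$\varphi$ contributes, and that part vanishes on $\{x_n=0\}$. Thus
\eqref{metric}--\eqref{loc} hold after a fixed dilation. These charts
have uniform bounds on all the domains $\Omega_\ell=\ell^{-1}\Omega$,
$0<\ell\le1$.

The next lemma follows from a standard freezing argument;
cf.~\cite{M}.

\begin{lemma}\label{Lholder}
There is $\sigma=\sigma(n,q)\in(0,\beta)$ such that
\eqref{metric}--\eqref{loc} imply
\[
 \|m\|_{C^\sigma(B_{1/2})}\les
 \|m\|_{L^q(B_1)}+\|\omega\|_{L^\infty(B_1)} .
\]
\end{lemma}

\begin{proof}
We normalize the right-hand side to $1$ and use balls centered at
$x_0\in B_{3/4}$, of radius $r\le1/4$. Put
$E(r)=\int_{B_r}(1+|m|^q)$ and $A_0=A_g(x_0,\cdot)$. By (F2), we can
write $m=\nabla u+k$ in $B_r$, with $|k|\les r$. Let
$h\in u+W_0^{1,q}(B_r)$ solve $\dv A_0(\nabla h)=0$. Since $q>2$,
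\begin{align*}
 \int_{B_r}|\nabla(u-h)|^q
 &\les\int_{B_r}\bigl(A_0(\nabla u)-A_0(\nabla h)\bigr)\cdot\nabla(u-h)\\
 &=\int_{B_r}\bigl(A_0(m-k)-A_g(x,m)\bigr)\cdot\nabla(u-h)
 \les r\int_{B_r}(1+|m|)^{q-1}|\nabla(u-h)| .
\end{align*}
Therefore $\int_{B_r}|m-\nabla h|^q\les r^pE(r)$.

After a linear change of variables, (F1) applies to $h$. It gives
$E(\rho)\les((\rho/r)^n+r^p)E(r)$ for $\rho\le r$. The usual iteration
\cite[Chapter~III, Lemma~2.1]{G} yields
$E(r)\le C_\varepsilon r^{n-\varepsilon}$ for every $\varepsilon>0$.
Using (F1) again, we get
\[
 \rho^{-n}\int_{B_\rho}|m-(m)_{B_\rho}|^q
 \le C_\varepsilon
 \bigl((\rho/r)^{q\sigma_0}+r^p(r/\rho)^n\bigr)r^{-\varepsilon},
 \qquad\rho\le r/2 .
\]
Take $\rho=r^{1+1/(2n)}$ with $r$ and $\varepsilon$ small. The
right-hand side is then bounded by a positive power of $\rho$, and
Campanato's characterization of H\"older spaces finishes the proof.
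\end{proof}

Consequently, every $m$ satisfying \eqref{weakdc} is continuous on
$\overline\Omega$, and $A(m)$ is admissible. Applying the lemma to
$m(\ell\,\cdot)$ in the charts of $\Omega_\ell$ gives \eqref{e0}.

We now improve the modulus of continuity at points where $m$ is small.

\begin{lemma}\label{Ltwo}
There is $\gamma=\gamma(n,q)\in(\beta,1)$ with the following property.
Assume \eqref{metric}--\eqref{loc}, $|m|\le1$, and $|\omega|\le1$. Set
$\rho(y)=|m(y)|^{1/\gamma}$. Then
\begin{equation}\label{two}
 |m(x)-m(y)|\les\bigl(\rho(y)+|x-y|\bigr)^{\gamma-\sigma}|x-y|^\sigma,
 \qquad x,y\in B_{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldecay} and a linear change of variables, there is
$\theta\in(0,1/2)$ such that $\sup_{B_\theta}|m|\le\theta^\beta/4$
whenever $g$ is constant, $\omega=0$, $|m|\le1$, and $m(0)=0$. Choose
$\gamma\in(\beta,1)$ with $\theta^\gamma\ge\theta^\beta/2$.

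We claim that there is $\varepsilon\in(0,1/2)$ such that
\begin{equation}\label{step}
 |m|\le1,\quad
 |m(0)|,\ \|\omega\|_{L^\infty},\ \|\nabla g\|_{L^\infty}\le\varepsilon
 \qquad\Longrightarrow\qquad \sup_{B_\theta}|m|\le\theta^\gamma .
\end{equation}
Otherwise, take counterexamples with $\varepsilon\to0$. By
Lemma~\ref{Lholder}, a subsequence converges locally uniformly. The
limit solves \eqref{loc} with constant $g$, $\omega=0$, and $m(0)=0$,
and it contradicts the choice of $\theta$.

Fix $y\in B_{1/2}$ and let $\tilde m=m(y+\varepsilon\,\cdot)$. We prove
by induction that
\[
 \sup_{B_{\theta^k}}|\tilde m|\le
 \max\{\theta^{k\gamma},|m(y)|/\varepsilon\},\qquad k\ge0 .
\]
This holds for $k=0$. Assume it for $k$. If the second entry of the
maximum is the larger one, the bound for $k+1$ is immediate. If not,
\eqref{step} applies to $\theta^{-k\gamma}\tilde m(\theta^k\,\cdot)$,
whose vorticity is bounded by
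$\varepsilon\theta^{k(1-\gamma)}\le\varepsilon$. This completes the
induction, and shows that
\[
 \sup_{B(y,R)}|m|\les|m(y)|+R^\gamma,\qquad 0<R\le1/2 .
\]
Let $R=\rho(y)+2|x-y|$. If $R\le1/2$, then \eqref{two} follows by
applying Lemma~\ref{Lholder} to $R^{-\gamma}m(y+R\,\cdot)$. If $R>1/2$,
it follows by applying that lemma to $m$ itself.
\end{proof}

\subsection{Velocity estimates}

Away from the zeros of $m$, we can use linear theory.

\begin{lemma}\label{Lnondeg}
Let $\Omega'$ be a translate of $\Omega_\ell$, with $\ell$ sufficiently
small and $0\in\overline{\Omega'}$. Write $D_R=\Omega'\cap B_R$.
Suppose that $\dv A(m)=0$ and $dm=\omega$ in $D_1$, that $m\cdot\nu=0$
on $\partial\Omega'\cap B_1$, and that
\[
 \tfrac12\le|m|\le2,\qquad \|m\|_{C^\sigma(D_1)}\le K,\qquad
 |\omega|\le1 .
\]
Then, with constants depending on $K$ but not on $\ell$ or $s$,
\begin{align}
 \|\nabla m\|_{L^s(D_{3/4})}&\les s,&&2\le s<\infty,\label{n1}\\
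 \|m\|_{C^{1,\alpha}(D_{1/2})}&\les1+[\omega]_{C^\alpha(D_1)},
 &&0<\alpha\le\sigma.\label{n2}
\end{align}
The same bounds hold for $v=A(m)$.
\end{lemma}

\begin{proof}
By reflection and covering, it suffices to prove \eqref{n1} as an
interior estimate for \eqref{loc}, where $m$ is bounded in $C^\sigma$
and bounded away from zero. Write $m=\nabla u+k$, with $k$ given by
(F2). The field $A_g$ is uniformly monotone and Lipschitz near the
range of $m$. Difference quotients therefore give a local $W^{2,2}$
bound for $u$. Each derivative $z=\partial_lu$ solves
\[
 \dv(b\nabla z)
 =-\dv\bigl(b\,\partial_lk+(\partial_{x_l}A_g)(x,m)\bigr),
 \qquad b=(D_\xi A_g)(x,m).
\]
The matrix $b$ is uniformly elliptic and bounded in $C^\sigma$.
Multiplication by a H\"older function is bounded on BMO of a ball, so
the field on the right is bounded in BMO. By (F3), $\nabla m$ is
locally bounded in BMO, and the John--Nirenberg inequality gives
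\eqref{n1}.

For \eqref{n2} we work in the original coordinates. Since $\ell$ is
small, $D_{3/4}$ is either a ball or the part of a ball lying above a
graph of small slope. It is thus star-shaped with respect to a ball of
fixed radius. By (F2), $m=\nabla u+k$ in $D_{3/4}$, with
$\|k\|_{C^{1,\alpha}}\les\|\omega\|_{C^\alpha}$. By \eqref{n1},
$u\in W^{2,s}(D_{3/4})$ for every $s<\infty$. It solves
\[
 a_{ij}\partial_{ij}u=-a_{ij}\partial_ik_j\quad\text{in }D_{3/4},
 \qquad
 \partial_\nu u=-k\cdot\nu\quad\text{on }\partial\Omega'\cap B_{3/4},
\]
where $a_{ij}=\delta_{ij}+(q-2)m_im_j/|m|^2\in C^\sigma$. Local
Schauder regularity for the Neumann problem gives \eqref{n2}. The last
assertion holds because $A$ is smooth away from the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have already proved \eqref{e0}. Set
\[
 \delta=\gamma(q-1)-1>0,\qquad \alpha_0=\min\{\sigma,\delta\}.
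\]
By homogeneity, we may assume that $U=\|m\|_{L^\infty}=1$. Choose
$\ell\in(0,1]$ with $\ell\|\omega\|_{L^\infty}\le1$, and replace $m$
by $m(\ell\,\cdot)$. We then have $|m|\le1$ and $|\omega|\le1$ in
$\Omega_\ell$.

The inequality \eqref{two} is preserved by the changes of coordinates
used above. It therefore holds for $x,y\in\overline{\Omega_\ell}$ with
$|x-y|\le c$. Note that $|v|=\rho^{1+\delta}$ and $\rho\le1$.

Let $v(y)\neq0$ and put $r(y)=c\rho(y)$, with $c$ small. By
\eqref{two}, we have $|m-m(y)|\le|m(y)|/2$ on
$\Omega_\ell\cap B(y,r(y))$. Hence $\rho$ is comparable to $\rho(y)$ on
this set. Applying \eqref{two} to pairs of its points, we see that
\[
 \tilde m=|m(y)|^{-1}m\bigl(y+r(y)\,\cdot\bigr)
\]
is bounded in $C^\sigma$. Its vorticity is
$c\rho(y)^{1-\gamma}\omega(y+r(y)\,\cdot)$, so Lemma~\ref{Lnondeg}
applies to $\tilde m$. On $D(y)=\Omega_\ell\cap B(y,r(y)/2)$ it gives
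\begin{equation}\label{w1}
 \Bigl(\frac1{|D(y)|}\int_{D(y)}|\nabla v|^s\Bigr)^{1/s}
 \les s\,\rho(y)^\delta\le s .
\end{equation}
If, in addition, $[\omega]_{C^\alpha(\Omega_\ell)}\le1$ and
$\alpha\le\alpha_0$, it gives
\begin{equation}\label{w2}
 \|\nabla v\|_{L^\infty(D(y))}\les\rho(y)^\delta,\qquad
 [\nabla v]_{C^\alpha(D(y))}\les\rho(y)^{\delta-\alpha}\le1 .
\end{equation}

To prove \eqref{e1}, take $\ell=(1+\|\omega\|_{L^\infty(\Omega)})^{-1}$,
with $\omega$ the original vorticity. By the Besicovitch theorem, the
set $\{v\ne0\}$ is covered by a family of sets $D(y)$ with bounded
overlap. Summing \eqref{w1}, we obtain
\[
 \int_{\{v\ne0\}}|\nabla v|^s\le(Cs)^s|\Omega_\ell| .
\]
The truncations $(|v_i|-\varepsilon)_+\operatorname{sgn}v_i$ vanish
near $\{v=0\}$, so they obey this bound on all of $\Omega_\ell$.
Letting $\varepsilon\to0$ shows that $v$ does too. In the original
variables this is $\|\nabla v\|_{L^s(\Omega)}\les s/\ell$, which is
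\eqref{e1}.

To prove \eqref{e2}, test $dm=\omega$ against a bump function at scale
$t\le1$ in the original variables. This gives
$\|\omega\|_{L^\infty}\les t^{-1}+t^\alpha[\omega]_{C^\alpha}$. Hence,
for
\[
 \ell=c\,\bigl(1+[\omega]_{C^\alpha(\Omega)}\bigr)^{-1/(1+\alpha)},
\]
the rescaled vorticity satisfies $|\omega|\le1$ and
$[\omega]_{C^\alpha(\Omega_\ell)}\le1$, and \eqref{w2} is available. If
$v(y)=0$, then \eqref{two} gives $|v(x)|\les|x-y|^{1+\delta}$. Thus $v$
is differentiable at $y$, with $\nabla v(y)=0$. It follows that
$|\nabla v|\les\rho^\delta\le\rho^\alpha$ everywhere.

Now consider two points $x,y$. If $|x-y|<\frac12\max\{r(x),r(y)\}$, then
$|\nabla v(x)-\nabla v(y)|\les|x-y|^\alpha$ by \eqref{w2}. Otherwise
$\rho(x)+\rho(y)\les|x-y|$, and the same inequality follows from
$|\nabla v|\les\rho^\alpha$. Hence
$\|\nabla v\|_{C^\alpha(\Omega_\ell)}\les1$. In the original variables,
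$\|v\|_{C^{1,\alpha}}\les\ell^{-1-\alpha}$, which is \eqref{e2}.
\end{proof}

\section{Existence and uniqueness}\label{s4}

\subsection{Reformulation of the equations}\label{s41}

Let $w\in C(\overline\Omega)$ be a $1$-form with $dw\in L^\infty$. Let
$h\in W^{1,q}(\Omega)$ minimize $\int_\Omega|w+\nabla h|^q$, and define
\[
 \VV[w]=A(w+\nabla h).
\]
The form $m=w+\nabla h$ satisfies \eqref{weakdc} and
$\|m\|_{L^q}\le\|w\|_{L^q}$. Thus $\VV[w]$ is admissible and has
vorticity $dw$. By strict convexity, it is the only admissible field
whose momentum differs from $w$ by a gradient. Since
$(q-1)(2-p)=q-2$, the estimates \eqref{e0} and \eqref{e2} give
\begin{equation}\label{Vbound}
 \|\VV[w]\|_{C^{1,\alpha}}\les
 \bigl(\|w\|_{L^\infty}+\|dw\|_{C^\alpha}\bigr)^{q-1}.
\end{equation}

Because $p<2$, we have
$(m_1-m_2)\cdot(v_1-v_2)\ge(p-1)K^{p-2}|v_1-v_2|^2$ whenever
$|v_1|,|v_2|\le K$. For admissible fields $\PP(v_1-v_2)=v_1-v_2$, so
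integration over $\Omega$ yields
\begin{equation}\label{mono}
 \|v_1-v_2\|_{L^2}\les K^{2-p}\|\PP(m_1-m_2)\|_{L^2}.
\end{equation}

An admissible field belongs to $W^{1,s}$ by \eqref{e1}. Mollifying $m$
and passing to the limit, we obtain
\[
 \dv(v\otimes m)+(\nabla v)^Tm=\iota_v\omega+\nabla(v\cdot m).
\]
Moreover, $(\nabla v)^Tm=\nabla|v|^p/p$. By de~Rham's theorem, the
momentum equation in \eqref{pE} is therefore equivalent to
\begin{equation}\label{proj}
 \partial_t\PP m+\PP(\iota_v\omega)=0 .
\end{equation}

We compare solutions of equations of this type by the following lemma.

\begin{lemma}\label{Ldiff}
For $i=1,2$, let $v_i\in L^\infty(0,T;W^{1,s})$, with $s>n$, be
divergence-free and tangent to $\partial\Omega$. Let
$w_i\in C([0,T]\times\overline\Omega)$ satisfy
$\sup_t\|dw_i\|_{L^\infty}<\infty$ and
\[
 \partial_t\PP w_i+\PP(\iota_{v_i}dw_i)=0 .
\]
Then $u=\PP(w_1-w_2)$ is bounded, and for almost every $t$,
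\begin{equation}\label{diff}
 \frac{d}{dt}\|u\|_{L^2}^2\les\int_\Omega|\nabla v_1||u|^2
 +\|dw_2\|_{L^\infty}\|v_1-v_2\|_{L^2}\|u\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The field $u$ is divergence-free and tangent to the boundary, and
$du=dw_1-dw_2$ is bounded. By the linear div--curl estimate~\cite{Sc},
$u$ is bounded in $W^{1,s}\subset L^\infty$. It satisfies
\[
 \partial_tu+\PP\bigl(\iota_{v_1}du+\iota_{v_1-v_2}dw_2\bigr)=0,
\]
so it is Lipschitz in time with values in $L^2$. We take the scalar
product with $u$. Writing $v=v_1$ and integrating by parts,
\[
 \int_\Omega\iota_vdu\cdot u
 =\int_\Omega v_i(\partial_iu_j-\partial_ju_i)u_j
 =\int_\Omega u_iu_j\partial_jv_i ,
\]
and \eqref{diff} follows.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: Transport of the initial momentum.}
Let $N=\|m_0\|_{L^\infty}+\|\omega_0\|_{C^\alpha}$, $R=C_0N^{q-1}$, and
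$T=c_0/R$. The constants $C_0\ge1$ and $c_0\le1$ are chosen below. Let
$\mathcal K$ be the set of fields
$v\in C([0,T]\times\overline\Omega)$ that are divergence-free, are
tangent to the boundary, and satisfy
$\sup_t\|v(t)\|_{C^{1,\alpha}}\le R$. With the distance of
$C([0,T];L^2)$, it is a complete metric space.

For $v\in\mathcal K$, let $X_t$ be its flow and $Y_t=X_t^{-1}$. Since
$RT\le1$, the maps $X_t$ and $Y_t$ are bounded in
$C^{1,\alpha}(\overline\Omega)$ independently of $R$. Define
\[
 w(t)=Y_t^*m_0=(\nabla Y_t)^T\,m_0\circ Y_t .
\]
This form is continuous on $[0,T]\times\overline\Omega$. In the sense
of distributions,
\begin{equation}\label{weber}
 dw(t)=Y_t^*\omega_0,\qquad
 \partial_tw+\iota_vdw+\nabla(v\cdot w)=0 .
\end{equation}
Indeed, these identities are classical for smooth $v$ and $m_0$. If we
mollify $v$ and $m_0$, then $Y_t$ converges locally in $C^1$, while
$m_0$ and $\omega_0$ converge locally uniformly. The identities
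therefore pass to the limit. In particular,
\begin{equation}\label{wb}
 \|w(t)\|_{L^\infty}+\|dw(t)\|_{C^\alpha}\les N,\qquad
 \partial_t\PP w+\PP(\iota_vdw)=0 .
\end{equation}

\emph{Step 2: The fixed point map.}
Set $(\Gamma v)(t)=\VV[w(t)]$. By \eqref{Vbound} and \eqref{wb}, we
have $\|(\Gamma v)(t)\|_{C^{1,\alpha}}\le R$ if $C_0$ is large. By
\eqref{mono}, $\Gamma v$ is continuous in time with values in $L^2$.
By interpolation, it is continuous with values in
$C(\overline\Omega)$. Thus $\Gamma$ maps $\mathcal K$ into itself.

\emph{Step 3: Contraction.}
Let $v_1,v_2\in\mathcal K$, and let $w_1,w_2$ be the associated forms.
They agree at $t=0$. Lemma~\ref{Ldiff} and Gronwall's inequality give
\[
 \sup_t\|\PP(w_1-w_2)\|_{L^2}\les NT\sup_t\|v_1-v_2\|_{L^2}.
\]
Using \eqref{mono} and $R^{2-p}N\le R$, we obtain
\[
 \sup_t\|\Gamma v_1-\Gamma v_2\|_{L^2}
 \les RT\sup_t\|v_1-v_2\|_{L^2}.
\]
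For small $c_0$, the map $\Gamma$ therefore has a fixed point $v$. Its
momentum satisfies $\PP m=\PP w$ and $dm=dw$, so \eqref{wb} becomes
\eqref{proj}. Also $v(0)=\VV[m_0]=v_0$. Thus $v$ is a $C^\alpha$
solution, and
\begin{equation}\label{cauchy}
 \omega(t)=Y_t^*\omega_0 .
\end{equation}

\emph{Step 4: Uniqueness and stability.}
Let $v_1,v_2$ be solutions and put $E=\|\PP(m_1-m_2)\|_{L^2}^2$. We
apply Lemma~\ref{Ldiff} with $w_i=m_i$, and we estimate the last term
of \eqref{diff} by \eqref{mono}. If $v_1$ is a $C^\alpha$ solution,
then $\nabla v_1$ is bounded by \eqref{e2}. Hence $E'\le CE$, which
together with \eqref{mono} proves \eqref{stab}.

In general, \eqref{e1} and the boundedness of $\PP(m_1-m_2)$ give
$E'\le CsE^{1-1/s}$ for all $s\ge2$, with $C$ independent of $s$. If
$E(0)=0$, it follows that $E(t)\le(Ct)^s$. Letting $s\to\infty$, we get
$E=0$ for $t<1/C$. Repeating the argument and using \eqref{mono}, we
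conclude that $v_1=v_2$.

\emph{Step 5: Conservation of energy.}
Let $v$ be a solution and let
$H(t)=\frac1q\int|m(t)|^q=\frac1q\int|v(t)|^p$. By convexity,
\[
 \int_\Omega v(t_1)\cdot\bigl(m(t_2)-m(t_1)\bigr)
 \le H(t_2)-H(t_1)\le
 \int_\Omega v(t_2)\cdot\bigl(m(t_2)-m(t_1)\bigr).
\]
By \eqref{proj} and the identity $v\cdot\iota_v\omega=0$, the two outer
terms equal
\[
 -\int_{t_1}^{t_2}\!\!\int_\Omega
 \bigl(v(t_i)-v(t)\bigr)\cdot\iota_{v(t)}\omega(t)\,dx\,dt,
 \qquad i=1,2 .
\]
Both are $o(|t_2-t_1|)$, since $v$ is uniformly continuous. Hence $H$
is constant.
\end{proof}

\section{Beale--Kato--Majda criterion}\label{s5}

We first combine the estimates of Theorem~\ref{T1} into a logarithmic
inequality.

\begin{lemma}\label{Llog}
If $v$ is admissible, $\omega\in C^\alpha$, and $U=\|v\|_{L^\infty}$,
then
\[
 \|\nabla v\|_{L^\infty}\les
 1+\bigl(U+U^{2-p}\|\omega\|_{L^\infty}\bigr)
 \log\bigl(e+\|v\|_{C^{1,\alpha}}\bigr).
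\]
\end{lemma}

\begin{proof}
Comparing $\nabla v(x)$ with its average over $\Omega\cap B(x,r)$, we
get
\[
 \|\nabla v\|_{L^\infty}\les
 r^{-n/s}\|\nabla v\|_{L^s}+r^\alpha\|v\|_{C^{1,\alpha}},
 \qquad 0<r\le1 .
\]
Take $r=(e+\|v\|_{C^{1,\alpha}})^{-1/\alpha}$ and $s=2+\log(1/r)$, and
apply \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
In this proof, constants may depend on the conserved quantity
$\|m\|_{L^q}$. Set
\[
 U=\|v\|_{L^\infty},\qquad \Lambda=U^{2-p}\|\omega\|_{L^\infty},\qquad
 Z=e+\|\omega\|_{C^\alpha}.
\]
By \eqref{e0}, $U^{p-1}\les1+\|\omega\|_{L^\infty}$. Multiplying by
$U^{2-p}$ gives $U\les U^{2-p}+\Lambda$. Since $2-p<1$, it follows that
$U\les1+\Lambda$. From \eqref{e2} we now obtain
\[
 \|v\|_{C^{1,\alpha}}\les Z^{q-1},\qquad
 \|\omega\|_{L^\infty}\|v\|_{C^{1,\alpha}}\les(1+\Lambda)Z .
\]
Lemma~\ref{Llog} then gives
$\|\nabla v\|_{L^\infty}\les(1+\Lambda)\log Z$.

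By uniqueness, \eqref{cauchy} holds on $[0,T_*)$. Differentiating it
along the flow, we find
\[
 \frac d{dt}(\omega\circ X_t)
 =-\bigl((\nabla v)^T\omega+\omega\nabla v\bigr)\circ X_t .
\]
We apply this identity to one trajectory, and to the difference
quotient between two trajectories. The result is
\begin{align*}
 Z(t)&\le Z(0)+C\int_0^t\bigl(\|\nabla v\|_{L^\infty}Z
 +\|\omega\|_{L^\infty}\|v\|_{C^{1,\alpha}}\bigr)\,dt'\\
 &\le Z(0)+C\int_0^t(1+\Lambda)\,Z\log Z\,dt' .
\end{align*}
Consequently,
\[
 \log Z(t)\le\log Z(0)\,\exp\Bigl(C\int_0^t(1+\Lambda)\,dt'\Bigr).
\]
Suppose that $\Lambda\in L^1(0,T_*)$. Then $Z$ is bounded on $[0,T_*)$,
and so is $\|m\|_{L^\infty}$ by \eqref{e0}. Theorem~\ref{T2}, applied
at a time close to $T_*$, extends the solution beyond $T_*$. This
contradiction proves the first assertion.

For the second, take $\ell=(1+\|\omega\|_{L^\infty})^{-q/(n+q)}$ in
\eqref{e0}. This gives
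$\|m\|_{L^\infty}\les(1+\|\omega\|_{L^\infty})^{n/(n+q)}$, and it
remains to note that $U^{2-p}=\|m\|_{L^\infty}^{q-2}$.
\end{proof}

\section{Nonexistence at nondegenerate stagnation points}\label{s6}

We show that a $C^1$ solution would have, at the stagnation point, a
blow-up limit that is linear in space, and that no such limit exists.
For a positive definite symmetric matrix $Q$ and any matrix $N$, define
the $1$-form
\[
 \vartheta_{Q,N}(a)=(a\cdot Qa)^{(p-2)/2}Na,\qquad
 a\in\R^n\setminus\{0\}.
\]
The momentum of an invertible linear velocity $Ma$ is
$\vartheta_{M^TM,M}$.

\begin{lemma}\label{Lalg}
\textup{(i)} If $\vartheta_{Q,N}$ is closed, then $N$ is a multiple of
$Q$. In particular, $\vartheta_{M^TM,M}$ is not closed if $M$ is
invertible and $\tr M=0$.

\textup{(ii)} If $d\vartheta_{Q,N}=d\vartheta_{Q',N'}\not\equiv0$, then
$Q'$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
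(i) A closed form $\vartheta$ whose coefficients are homogeneous of
degree $p-1$ equals $\nabla(a\cdot\vartheta)/p$. In our case this says
\[
 (pN-N-N^T)a=(p-2)\,\frac{a\cdot Na}{a\cdot Qa}\,Qa .
\]
Thus every nonzero vector is an eigenvector of $Q^{-1}(pN-N-N^T)$, and
this matrix is scalar. Since $p\ne2$, the quotient on the right is a
constant $\mu$. Therefore $N+N^T=2\mu Q$, and then $N=\mu Q$. Finally,
the relation $M=\mu M^TM$ is impossible for an invertible $M$ with zero
trace.

(ii) The coefficients of $d\vartheta_{Q,N}$ are quadratic polynomials
multiplied by $(a\cdot Qa)^{(p-4)/2}$. The hypothesis thus implies that
$(a\cdot Qa/a\cdot Q'a)^{(p-4)/2}$ is a rational function. On a generic
line, each of the two quadratic forms has two simple complex roots.
Since $(p-4)/2$ is not an integer, the roots must be the same. The
quotient is therefore constant on generic lines, and hence constant.
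\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Suppose that such a solution exists. We take $x_0=0$, write
$M=\nabla v_0(0)$, and work near the origin and for small times. Let
$X_t$ be the flow of $v$, which is of class $C^1$.

\emph{Step 1: Kelvin's theorem.}
Let $\mathcal Lm=\dv(v\otimes m)+(\nabla v)^Tm$ be the Lie derivative
along $v$. Since $(\nabla v)^Tm=\nabla|v|^p/p$, the equation says that
$m(t)-m_0+\int_0^t\mathcal Lm$ is a gradient for each $t$. Denote by a
subscript $\varepsilon$ the convolution in space with a mollifier
$\eta_\varepsilon$, and set
\[
 w^\varepsilon(t)=(m_0)_\varepsilon-\int_0^t(\mathcal Lm)_\varepsilon .
\]
Then $w^\varepsilon=m_\varepsilon+\nabla\Pi^\varepsilon$, where
$\Pi^\varepsilon$ is smooth in space, and
\[
 \partial_tw^\varepsilon+\mathcal Lw^\varepsilon
 =\nabla(v\cdot\nabla\Pi^\varepsilon)+r^\varepsilon,\qquad
 r^\varepsilon=\mathcal L(m_\varepsilon)-(\mathcal Lm)_\varepsilon .
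\]
Because $\dv v=0$, the transport part of $-r^\varepsilon$ equals
\[
 \int\bigl(v(y)-v(x)\bigr)\cdot\nabla\eta_\varepsilon(x-y)\,
 \bigl(m(y)-m(x)\bigr)\,dy .
\]
As $m$ and $\nabla v$ are continuous, $r^\varepsilon\to0$ locally
uniformly. For a closed $C^1$ curve $\mathcal C$, the derivative of
$\oint_{X_t(\mathcal C)}m_\varepsilon
=\oint_{X_t(\mathcal C)}w^\varepsilon$ is
$\oint_{X_t(\mathcal C)}r^\varepsilon$. Letting $\varepsilon\to0$, we
conclude that
\begin{equation}\label{kelvin}
 X_t^*m(t)-m_0\quad\text{is exact.}
\end{equation}

\emph{Step 2: The stagnation point does not move.}
By the implicit function theorem, $v(t)$ has a zero $z(t)$ near the
origin, at which $M(t)=\nabla v(t,z(t))$ is invertible and has zero
trace. As $\varepsilon\to0$,
\[
 \varepsilon^{1-p}m\bigl(t,z(t)+\varepsilon a\bigr)\to
 \vartheta_{M(t)^TM(t),M(t)}(a)
\]
locally uniformly. If $dm(t)$ were bounded near $z(t)$, the exterior
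derivative of the left-hand side would be $O(\varepsilon^{2-p})$. The
limit would then be closed, contrary to Lemma~\ref{Lalg}(i).

On the other hand, $m_0$ is $C^1$ in a punctured neighborhood of the
origin. By \eqref{kelvin}, $dm(t)$ is therefore locally bounded away
from $X_t(0)$. Hence $z(t)=X_t(0)$. This trajectory has zero velocity,
so $z(t)=0$.

\emph{Step 3: The limiting linear flow.}
Let $L(t)=\nabla X_t(0)$. Then $L'=M(t)L$, $L(0)=I$, and $\det L=1$.
Put
\[
 Q=(L')^TL',\qquad N=L^TL',\qquad G=L^TL .
\]
The forms $\varepsilon^{1-p}(X_t^*m(t))(\varepsilon a)$ converge to
$\vartheta_{Q(t),N(t)}$. By \eqref{kelvin}, the difference
$\vartheta_{Q(t),N(t)}-\vartheta_{M^TM,M}$ is closed. Applying
Lemma~\ref{Lalg}(ii) and then (i), we obtain
\[
 Q=cM^TM,\qquad N=\kappa(M+\mu M^TM),\qquad \kappa=c^{(2-p)/2},
\]
where $c(t)>0$ and $\mu(t)$ are continuous, $c(0)=1$, and $\mu(0)=0$.

Let $H(\mu)=(I+\mu M)^T(I+\mu M)$ and $\lambda=\kappa^2/c$. The
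identities $G=NQ^{-1}N^T$ and $G'=N+N^T$ become
\[
 G=\lambda H(\mu),\qquad G'=\kappa H'(\mu).
\]
The matrices $H(0)=I$ and $H'(0)=M+M^T$ are linearly independent, since
the second is nonzero and has zero trace. Thus
$(\lambda,\mu)\mapsto\lambda H(\mu)$ is an embedding near $(1,0)$.
Since $G$ is $C^1$, so are $\lambda$ and $\mu$, and
\[
 \lambda'H(\mu)+(\lambda\mu'-\kappa)H'(\mu)=0 .
\]
For small $t$ it follows that $\lambda=1$ and $\mu'=\kappa>0$. Hence
$\det(I+\mu M)^2=\det G=1$ for all $\mu$ in an interval. This is
impossible, because $\det(I+\mu M)$ is a polynomial of degree $n$ with
leading coefficient $\det M\ne0$.
\end{proof}

\end{document}
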